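# Sharp fluctuations in the Salem–Zygmund theorem, and a central limit theorem for the zeros of non-Gaussian trigonometric polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angst and Poly proved Gaussian fluctuations in the Salem–Zygmund theorem for symmetric coefficients with six moments and a class of entire test functions. We remove the symmetry assumption, require only four moments, and allow every Borel test function in $L^p(\gamma)$, $p>2$. When the second Hermite coefficient vanishes, $8/3$ moments suffice. The thresholds $4$, $2$ and $8/3$ are sharp. We also prove a central limit theorem for the number of real zeros, for every coefficient law with a finite fourth moment.

## 1. Results

Let $\xi$ have mean $0$ and variance $1$, and put $m_4=\mathbb E\xi^4\in[1,\infty]$. Let $a_k,b_k$ be independent copies of $\xi$, and set
$$S_n(\theta)=\frac1{\sqrt n}\sum_{k=1}^n(a_k\cos k\theta+b_k\sin k\theta),\qquad \eta_k=\frac{a_k^2+b_k^2}{2}-1 .$$
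Write $\mu$ for the uniform probability on $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $\gamma$ for the standard Gaussian measure. For $\phi\in L^2(\gamma)$ with Hermite expansion $\sum c_q(\phi)H_q$, put
$$F_n(\phi)=\sqrt n\Big(\int\phi(S_n)\,d\mu-\gamma(\phi)\Big),\qquad 
\tau^2(\phi)=\sum_{q\ge3}c_q(\phi)^2\frac{q!}{2\pi}\int_{\mathbb R}\Big(\frac{\sin t}{t}\Big)^qdt .$$
Let $N_n(u)$ be the number of solutions of $S_n=u$ in $\mathbb T$.

### Previous results

Angst and Poly [1] proved that
$$F_n(\phi)\Rightarrow\mathcal N\Big(0,\ \tau^2(\phi)+\frac{m_4-1}{2}c_2(\phi)^2\Big).\tag{1.1}$$
They assume that $\xi$ is symmetric, that $\mathbb E\xi^6<\infty$, and that $\sum|c_q(\phi)|\,q!\,A^q<\infty$ for some $A>0$. The last condition forces $\phi$ to be entire and to lie in $L^4(\gamma)$. For Gaussian $\xi$ they allow all $\phi\in L^2(\gamma)$. For the related model of Littlewood polynomials, fluctuations of $L^p$ norms are treated in [7].

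For Gaussian $\xi$, Granville and Wigman [10] proved that $(N_n(0)-2n/\sqrt3)/\sqrt n\Rightarrow\mathcal N(0,c_G)$, where $c_G\approx0.55826$. Azaïs and León [4] treated other levels, and Huang, Su and Wang [11] obtained a rate.

For non-Gaussian $\xi$, the variance of the number of zeros is known:
$$\operatorname{Var}N_n(0)/n\to c_G+\tfrac2{15}(m_4-3).\tag{1.2}$$
The kurtosis correction was found by Bally, Caramellino and Poly [5] under a Doeblin condition. Do, H. Nguyen and O. Nguyen [9] proved (1.2) whenever $\mathbb E|\xi|^{M_0}<\infty$, for a sufficiently large $M_0$.

Asymptotic normality for subgaussian $\xi$ is part of Conjecture 1.2 of Aguirre and Nguyen [2], who treat Weyl polynomials. They note that the method of [1] does not appear to reach the zero count. To my knowledge, the trigonometric case has remained open.

### New results

**Theorem 1.** Assume $\mathbb E|\xi|^{8/3}<\infty$. Let $\phi$ be a Borel function in $L^p(\gamma)$ for some $p>2$. Then $\phi(S_n)$ is integrable with probability tending to one, and:

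- **(a)** $F_n(\phi)-c_2(\phi)\,n^{-1/2}\sum_{k\le n}\eta_k\Rightarrow\mathcal N(0,\tau^2(\phi))$.
- **(b)** If $m_4<\infty$, then (1.1) holds.
- **(c)** If $m_4=\infty$ and $c_2(\phi)\ne0$, then $F_n(\phi)$ is not tight.

No regularity of $\phi$ or of the law of $\xi$ is required. For example, $\xi$ may be Rademacher and $\phi$ may be $\log|x|$ or the indicator of any Borel set.

**Theorem 2.** Assume $\mathbb E|\xi|^{8/3}<\infty$. Fix $u\in\mathbb R$ and put
$$Z_n(u)=n^{-1/2}\Big(N_n(u)-\frac{2n}{\sqrt3}e^{-u^2/2}\Big).$$
There is a constant $v(u)\in[0,\infty)$, independent of the law of $\xi$, such that:

- **(a)** $Z_n(u)-\dfrac{e^{-u^2/2}}{\sqrt{3n}}\sum_{k\le n}\Big(u^2-1+\dfrac{3k^2}{n^2}\Big)\eta_k\Rightarrow\mathcal N(0,v(u))$.
- **(b)** If $m_4<\infty$, then $Z_n(u)\Rightarrow\mathcal N\big(0,\ v(u)+\frac{m_4-1}{6}e^{-u^2}(u^4+\frac45)\big)$. In particular,
$$\frac{N_n(0)-2n/\sqrt3}{\sqrt n}\Rightarrow\mathcal N\Big(0,\ c_G+\frac2{15}(m_4-3)\Big).$$
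- **(c)** If $m_4=\infty$, then $Z_n(u)$ is not tight.

Suppose $\xi$ is subgaussian. Then (1.2) and tightness show that $Z_n(0)$ is bounded in $L^2$, so $\mathbb EZ_n(0)\to0$. The limiting variance is at least $c_G-4/15>0$. Hence
$$\frac{N_n(0)-\mathbb EN_n(0)}{\sqrt{\operatorname{Var}N_n(0)}}\Rightarrow\mathcal N(0,1).$$
This proves the conjecture of [2] for the model $S_n$.

**Proposition 3 (sharpness).**

- **(a)** For each $r<8/3$ there is a symmetric $\xi$ with $\mathbb E|\xi|^r<\infty$ for which $F_n(H_4)$ is not tight, although $c_2(H_4)=0$.
- **(b)** For Rademacher $\xi$ there is a smooth $\phi\in L^2(\gamma)$ with $F_n(\phi)\to\infty$ in probability.

### Method and credit

As in [1], we reduce to Hermite polynomials and isolate degree two. Polynomials are handled by the classical diagram formula. The use of Edgeworth expansions with Kac's formula comes from [5, 9]. Bounding characteristic functions away from major arcs, and using finite differences to do so, follows ideas of [8, 9, 12].

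There are three main new ingredients:

1. A characteristic function bound valid for all separated pairs of good points, with no joint Diophantine condition (Lemma 6).
2. A variance inequality that reduces very singular functionals to polynomials (Proposition 8).
3. A pathwise smoothing of Borel test functions (Section 7).

## 2. Preliminaries

Throughout, $n$ is large. Constants $c,C$ may depend on the law of $\xi$ and on fixed parameters, but not on $n$ or on points of $\mathbb T$. In Sections 2–8 we assume $\mathbb E|\xi|^{8/3}<\infty$.

**Lemma 4.** Let $M=n^{3/8}$. One can couple $\xi$ with a variable $\tilde\xi$ of mean $0$ and variance $1$ such that $|\tilde\xi|\le M$ and
$$\mathbb P(\tilde\xi\ne\xi)=o(1/n),\qquad \mathbb E(\tilde\xi-\xi)^2\to0,\qquad \mathbb E|\tilde\xi|^r=o(M^r/n)\quad(r\ge3).$$

*Proof.* Let $\zeta=\xi1_{|\xi|\le M}$ and $\delta=\mathbb E\xi^21_{|\xi|>M}=o(M^2/n)$. Put $t=\delta/(M^2-1+\delta)=o(1/n)$. Let $\tilde\xi=\zeta$, except on an independent event of probability $t$, where $\tilde\xi=\pm M$.

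Then $\mathbb E\tilde\xi^2=(1-t)(1-\delta)+tM^2=1$. Since $|\mathbb E\zeta|\le\delta/M\le tM$, the probabilities of the two signs can be chosen so that $\mathbb E\tilde\xi=0$. The other claims follow from $M^{8/3}=n$ and dominated convergence. ∎

With probability $1-o(1)$, replacing the $2n$ coefficients by their truncated versions changes none of them. So from now on $S=S_n$ and $\eta_k$ are built from copies of $\tilde\xi$.

Let $\lambda^2=\frac1n\sum_{k\le n}k^2$. Then $\lambda\ge n/\sqrt3$ and $\lambda=n/\sqrt3+O(1)$. Put $V=(V_0,V_1)=(S,S'/\lambda)$, so that
$$V_\iota(\theta)=\frac1{\sqrt n}\sum_{k\le n}(a_k\operatorname{Re}+\,b_k\operatorname{Im})\big((ik/\lambda)^\iota e^{ik\theta}\big).\tag{2.1}$$
The vector $V(\theta)$ has identity covariance, and the weights in (2.1) are at most $\sqrt{3/n}$ in absolute value. Since $e^x\le1+x+x^2$ for $|x|\le1$,
$$\mathbb Ee^{tV_\iota(\theta)}\le e^{t^2}\quad(|t|\le n^{1/8}/2),\qquad \mathbb P(|V_\iota(\theta)|>s)\le2e^{-s^2/4}\quad(0\le s\le n^{1/8}).\tag{2.2}$$

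Let $\|\theta\|$ be the distance from $\theta$ to $2\pi\mathbb Z$, and let $\Delta(\theta)=\min(1,1/(n\|\theta\|))$. Then $\int\Delta\,d\mu\le C\log n/n$. Abel summation gives
$$\Big|\frac1n\sum_{k\le n}(k/\lambda)^je^{ik\theta}\Big|\le C_j\Delta(\theta).\tag{2.3}$$
In particular, the matrix $\Gamma(\theta-\theta')=\mathbb E\,V(\theta)V(\theta')^{\mathsf T}$ has norm at most $C\Delta(\theta-\theta')$.

For $\beta=(\beta_0,\beta_1)\in\mathbb R^2$, put
$$L_n(\beta)=\frac1{\sqrt n}\sum_{k\le n}\Big(\beta_0+\beta_1\frac{k^2}{\lambda^2}\Big)\eta_k .$$
Changing these weights by $O(1/n)$ changes $L_n$ by $O(n^{-1/2})$ in $L^1$.

Write $\mathcal Y_n\rightsquigarrow s^2$ if $\mathcal Y_n\Rightarrow\mathcal N(0,s^2)$ and, when $m_4<\infty$, also
$$\mathcal Y_n+L_n(\beta)\Rightarrow\mathcal N\Big(0,\ s^2+\frac{m_4-1}2\int_0^1(\beta_0+3\beta_1t^2)^2dt\Big)\quad\text{for all }\beta .$$

We use the standard **approximation principle**. Suppose $\mathcal Y_{n,j}\rightsquigarrow s_j^2$ for each $j$, and
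$$\lim_j\limsup_n\mathbb E\min(1,|\mathcal Y_n-\mathcal Y_{n,j}|)=0 .$$
Then $s_j^2$ has a finite limit $s^2$, and $\mathcal Y_n\rightsquigarrow s^2$. Indeed, the limit laws are Cauchy in the bounded Lipschitz metric.

## 3. Polynomial test functions

For $\alpha\in\mathbb N^2$ let $H_\alpha(x,y)=H_{\alpha_1}(x)H_{\alpha_2}(y)$. For a function $\Phi$ on $\mathbb R^2$, put
$$c_\alpha(\Phi)=\gamma(\Phi H_\alpha)/\alpha!,\qquad \Pi_D\Phi=\sum_{|\alpha|\le D}c_\alpha(\Phi)H_\alpha .$$
Let $X$ be the stationary centered Gaussian process with covariance $\sin t/t$, and let $\mathbf X_t=(X_t,\sqrt3X'_t)$. By Riemann sums, $\Gamma(t/n)\to\mathbb E\,\mathbf X_t\mathbf X_0^{\mathsf T}$. For $\Phi\in L^2(\gamma)$, put $\bar\Phi=\Phi-\Pi_2\Phi$ and
$$\tau^2(\Phi)=\frac1{2\pi}\int_{\mathbb R}\mathbb E\big[\bar\Phi(\mathbf X_0)\bar\Phi(\mathbf X_t)\big]dt .$$

The integrand is bounded by $C\min(1,|t|^{-3})\|\Phi\|_{L^2(\gamma)}^2$. This is Arcones' inequality [3]: rotate the two vectors so that their cross-covariance is diagonal, and expand in Hermite polynomials. Thus $\tau^2$ is a continuous quadratic form on $L^2(\gamma)$. For functions of $x$ alone it agrees with the definition in Section 1.

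**Proposition 5.** Let $P$ be a polynomial with $\Pi_2P=0$. Then $U_n=\sqrt n\int P(V)\,d\mu$ is bounded in $L^2$, and $U_n\rightsquigarrow\tau^2(P)$.

*Proof.* Fix a large $\Lambda$. Let $\xi^\flat$ be $\xi1_{|\xi|\le\Lambda}$, centered and normalized to variance one. Define $V^\flat,U_n^\flat,L_n^\flat$ from the corresponding bounded coefficients.

*Diagrams.* Represent a factor $H_\alpha(V(\theta))$ or $H_\alpha(V^\flat(\theta))$ by a *row* of $|\alpha|\ge3$ *legs*, each leg being the corresponding coordinate of the vector. Represent a factor $L_n^\flat(\beta)$ by one extra element.

The expectation of a product of such factors is a sum over the partitions of all the elements that have no singleton and no two-element block inside a row. Each partition contributes the product of the joint cumulants of its blocks. The joint cumulant of the factors is the same sum over connected partitions. This is the Leonov–Shiryaev formula [13]: in the generating function $e^{t\cdot V-|t|^2/2}$, the factor $e^{-|t|^2/2}$ cancels exactly the pairs inside a row.

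Call a block an *edge* if it consists of two legs, and *large* if it has at least three elements. An edge contributes $O(\Delta(\theta-\theta'))$. By (2.1), (2.3) and Lemma 4, a block of $r\ge3$ legs at points $\theta_1,\dots,\theta_r$ contributes at most
$$o(n^{-r/8})\sum_\pm\Delta(\theta_1\pm\dots\pm\theta_r).\tag{3.1}$$
If all its legs come from $V^\flat$, the prefactor improves to $O(n^{1-r/2})$.

We will use a **parity observation**. Suppose a row has exactly three legs, all lying in large blocks made only of legs. One of these blocks contains an odd number of the three. For that block, every integer linear form in (3.1) is nonzero. Integrating its $\Delta$ factor therefore gains $O(\log n/n)$.

*Step 1: second moments.* Consider two rows of sizes $q,q'\ge3$, with the prefactor $n$. The partitions containing a large block are of three kinds.

- If there is also an edge, the contribution is $O(n^{-3/8}\log n)$.
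- If there is no edge and $q+q'\ge8$, it is $n\cdot o(n^{-(q+q')/8})=o(1)$.
- If there is no edge and $q+q'\le7$, some row has size three. By parity, the contribution is $O(n^{-3/4}\log n)$.

Only perfect matchings remain. Substitute $\theta-\theta'=t/n$ and apply dominated convergence, with majorant $C\min(1,|t|^{-3})$. This shows that $\mathbb EU_n^2$ and $\mathbb E(U_n^\flat)^2$ tend to $\tau^2(P)$.

In $\mathbb EU_nU_n^\flat$, each edge carries the extra factor $\mathbb E\tilde\xi\xi^\flat$. This tends to $\mathbb E\xi\xi^\flat$, which tends to $1$ as $\Lambda\to\infty$. Hence
$$\lim_{\Lambda\to\infty}\lim_{n\to\infty}\mathbb E(U_n-U_n^\flat)^2=0.\tag{3.2}$$

*Step 2: bounded coefficients.* Consider a connected partition in a joint cumulant of $l\ge1$ copies of $U_n^\flat$ and $s\ge0$ copies of $L_n^\flat$. By independence, a large block of size $r$ contributes $O(n^{1-r/2})=O(n^{-r/6})$. By (2.3), a pair consisting of $L_n^\flat$ and a leg at $\theta$ contributes $O(\Delta(\theta))$.

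The edges define a graph on the $l$ rows. Take a component with $w$ rows, and let $f$ be the number of its legs in large blocks. Integrating along a spanning tree bounds its factor by
$$Cn^{w/2}(\log n/n)^{w-1}n^{-f/6}.$$
There is a further factor $\log n/n$ if one of its legs is paired with $L_n^\flat$. So the factor is $o(1)$ unless no leg is paired with $L_n^\flat$ and $(w,f)$ is $(2,0)$ or $(1,3)$.

By connectedness, a component of the first exceptional type is the whole diagram. It is then one of the perfect matchings of Step 1. A component of the second type has factor $O(1)$.

Suppose all components are of the second type. If $s\ge1$, connectedness puts a copy of $L_n^\flat$ in a large block, which gains $n^{-1/6}$. If $s=0$, parity gains $\log n/n$.

Finally, the $s$-th cumulant of $L_n^\flat$ alone is $O(n^{1-s/2})$. Thus all joint cumulants tend to zero, except the two variances. The pair $(U_n^\flat,L_n^\flat(\beta))$ therefore converges to two independent centered Gaussians, with variances
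$$\tau^2(P)\quad\text{and}\quad \frac{\mathbb E(\xi^\flat)^4-1}{2}\int_0^1(\beta_0+3\beta_1t^2)^2dt .$$

*Step 3.* Let $\Lambda\to\infty$ and use (3.2). This gives $U_n\Rightarrow\mathcal N(0,\tau^2(P))$.

Suppose $m_4<\infty$. With probability $1-o(1)$, $L_n(\beta)$ equals the same sum built from the original coefficients. The $L^2$ distance from that sum to $L_n^\flat(\beta)$ is at most $C\|\xi^2-(\xi^\flat)^2\|_2$, which tends to $0$ as $\Lambda\to\infty$. The claim for $U_n+L_n(\beta)$ follows. ∎

## 4. An expansion valid at all polynomial scales

Let $Q=\lceil n^{1/200}\rceil$, and define
$$\mathcal B=\{\theta:\ \|q\theta\|<n^{-11/10}\text{ for some integer }1\le q\le Q^2\},\qquad\mathcal G=\mathbb T\setminus\mathcal B .$$
Then $\mu(\mathcal B)=o(1/n)$. The set $\mathcal B$ is covered by at most $Q^4=O(n^{1/50})$ arcs of radius $n^{-11/10}$, which we call *bad arcs*.

Let $R_0$ be a large absolute constant. Call $(\theta_j)_{j\le d}\in\mathcal G^d$ *admissible* if $d=1$, or if $d=2$ and $\|\theta_1-\theta_2\|\ge R_0/n$. Put $W=(V(\theta_j))_{j\le d}$, and let $\Sigma$ be its covariance matrix. We take $R_0$ so large that $\|\Sigma-I\|\le1/4$.

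**Lemma 6.** For each $B\ge1$ there is $c>0$ such that, for all admissible tuples,
$$|\mathbb Ee^{iw\cdot W}|\le\exp\big(-c\min(|w|^2,n^{1/5})\big)\qquad(|w|\le n^B).$$

*Proof.* Consider complex sequences of the form
$$z_k=\sum_{j\le d}(A_j+B_jk/n)e^{ik\theta_j},\qquad [z]=\max_j(|A_j|+|B_j|).$$
For $1\le k\le n$ we have $|z_k|\le2[z]$. If $R_0$ is large, then also
$$\sum_{1\le k\le n/2}|z_k|^2\ge cn[z]^2.\tag{4.1}$$
Indeed, the diagonal terms have this order, and the cross term is $O(n[z]^2/R_0)$ by Abel summation.

Let $\langle\cdot\rangle$ denote the distance to $\mathbb Z[i]$. We claim that
$$\sum_{k\le n}\langle z_k\rangle^2\ge c\min(n[z]^2,n^{1/5})\qquad\text{if }[z]\le n^B.\tag{4.2}$$
If $[z]\le1/4$, then $\langle z_k\rangle=|z_k|$ and (4.1) suffices. For larger $z$ we use a descent.

*Descent step.* For each $z$ there is an integer $1\le q\le2Q^4n^{9/10}$ such that $z'_k=z_{k+q}-z_k$ satisfies
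$$cn^{-2/5}[z]\le[z']\le n^{-1/300}[z].\tag{4.3}$$

Say the maximum in $[z]$ is attained at $j=1$. We first find $r\le2Q^2n^{9/10}$ such that
$$\|lr\theta_1\|\ge n^{-1/5}\qquad\text{for all }1\le l\le Q^2 .$$
If $r=1$ fails, then, since $\theta_1\in\mathcal G$, some $q_0\le Q^2$ has $n^{-11/10}\le\|q_0\theta_1\|<n^{-1/5}$. Take $r=q_0\lceil n^{-1/5}/\|q_0\theta_1\|\rceil$. Then $\|r\theta_1\|\in[n^{-1/5},2n^{-1/5}]$, and $\|lr\theta_1\|=l\|r\theta_1\|$ for $l\le Q^2$.

Dirichlet's theorem gives $1\le l\le Q^2$ with $\|lr\theta_j\|\le2\pi/Q$ for all $j\le d$. Put $q=lr$. The coefficients of $z'$ are
$$A_j'=(e^{iq\theta_j}-1)A_j+e^{iq\theta_j}(q/n)B_j,\qquad B_j'=(e^{iq\theta_j}-1)B_j .$$
Since $|e^{iq\theta_j}-1|+q/n\le n^{-1/300}$, the upper bound in (4.3) follows. Inverting the triangular system for $j=1$ gives
$$|A_1'|+|B_1'|\ge|e^{iq\theta_1}-1|^2\,[z]\ge cn^{-2/5}[z],$$
which is the lower bound.

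Now repeat the step until the norm first becomes at most $1/4$. This takes $J=O_B(1)$ steps, and the shifts add up to less than $n/2$. The final sequence $z^*$ has $[z^*]\ge cn^{-2/5}$. The triangle inequality for $\langle\cdot\rangle$ and (4.1) give
$$4^J\sum_{k\le n}\langle z_k\rangle^2\ge\sum_{k\le n/2}\langle z^*_k\rangle^2=\sum_{k\le n/2}|z_k^*|^2\ge cn^{1/5}.$$
This proves (4.2).

By (2.1), $w\cdot W=\sum_k(a_k\operatorname{Re}z_k+b_k\operatorname{Im}z_k)$ for a sequence $z$ with $[z]\asymp|w|/\sqrt n$. Let $\zeta=(\tilde\xi-\tilde\xi')/2\pi$, where $\tilde\xi'$ is an independent copy of $\tilde\xi$. Then
$$|\mathbb Ee^{is\tilde\xi}|\le\exp\big(-\tfrac12\mathbb E(1-\cos2\pi s\zeta)\big)\le\exp\big(-4\,\mathbb E\operatorname{dist}(s\zeta,\mathbb Z)^2\big).$$
Hence $|\mathbb Ee^{iw\cdot W}|\le\exp(-4\,\mathbb E\sum_k\langle\zeta z_k\rangle^2)$. Since $\xi$ is not constant, $\mathbb P(c\le|\zeta|\le1/c)\ge c$ for all large $n$. Apply (4.2) to $\zeta z$ on this event. ∎

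Call a locally Lipschitz function $f$ *$A$-tame* if $|f(x)|+|\nabla f(x)|\le n^Ae^{A|x|}$ almost everywhere. Let $g_\Sigma$ be the density of $\mathcal N(0,\Sigma)$, and put $g=g_I$.

**Proposition 7.** For each $A\ge1$ there are $C$ and $D\ge2$ with the following property. For each admissible tuple there is a polynomial $\mathcal E$, of degree less than $D$ and with coefficients bounded by $C$, such that
$$\Big|\mathbb Ef(W)-\int f\,\mathcal E\,g_\Sigma\Big|\le Cn^{-A}\qquad\text{for every $A$-tame }f .$$

*Proof.* The function $\log\mathbb Ee^{z\tilde\xi}$ is analytic and bounded by $1$ for $|z|\le1/(4M)$. For $|w|\le\log n$, each weight $t$ in $w\cdot W$ satisfies $4M|t|\le n^{-1/9}$. Taylor expansion to a fixed order $r$ therefore gives
$$\log\mathbb Ee^{iw\cdot W}=-\tfrac12w^{\mathsf T}\Sigma w+\kappa(iw)+O(n^{1-r/9}).$$
Here $\kappa$ is the real polynomial formed by the cumulants of orders $3,\dots,r$. By (3.1) its coefficients are $O(n^{-3/8})$, so $|\kappa(iw)|\le n^{-1/3}$.

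Put $\mathcal T=\sum_{l=0}^r\kappa^l/l!$, and define $\mathcal E$ by $\mathcal Eg_\Sigma=\mathcal T(-\nabla)g_\Sigma$. Its degree and coefficients are bounded. Let $\nu$ be the law of $W$ minus $\mathcal Eg_\Sigma\,dx$. For $r$ large in terms of $A$,
$$|\hat\nu(w)|\le n^{-4A-1}\qquad(|w|\le\log n).$$
For $\log n\le|w|\le n^{2A+1}$, Lemma 6 gives $|\hat\nu(w)|\le Ce^{-c\log^2n}$. For all $w$ we have $|\hat\nu(w)|\le C$.

Let $h=n^{-2A}$ and $\nu_h=\nu*g_{h^2I}$. By Fourier inversion,
$$\|\nu_h\|_\infty\le\int|\hat\nu(w)|e^{-h^2|w|^2/2}dw\le Cn^{-4A}.$$
By (2.2), each fixed exponential moment of $|\nu|$ and of $|\nu_h|$ is bounded. Since $|f-f*g_{h^2I}|\le Chn^Ae^{A|x|}$, we get $\int f\,d\nu=\int f\nu_h+O(n^{-A})$. Finally,
$$\int|f\nu_h|\le n^A\Big(\int e^{(2A+1)|x|}|\nu_h|\Big)^{1/2}\Big(\int e^{-|x|}|\nu_h|\Big)^{1/2}\le Cn^{-A}.\qquad∎$$

Apply this with $d=1$ to a tent function of width comparable to $\max(\delta,n^{-10})$. We obtain
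$$\mathbb P(|V_\iota(\theta)-x|\le\delta)\le C(\delta+n^{-10})\qquad(\theta\in\mathcal G,\ x\in\mathbb R,\ \delta>0).\tag{4.4}$$

## 5. The variance inequality

For $\Psi$ on $\mathbb R^2$, let $\|\Psi\|_*=\int|\Psi(x)|e^{-|x|^2/3}dx$. Then $|c_\alpha(\Psi)|\le C_\alpha\|\Psi\|_*$ and $\|\Psi\|_*\le C\|\Psi\|_{L^2(\gamma)}$. Divide $\mathbb T$ into $n$ equal closed arcs $I_j$, and put
$$G_n(\Psi)=\sqrt n\int_{\mathcal G}(\Psi-\Pi_2\Psi)(V)\,d\mu,\qquad Y_j(\Psi)=n\int_{I_j\cap\mathcal G}\Psi(V)\,d\mu .$$

The integrals of $V_0$, $V_1$ and $V_0V_1$ over $\mathbb T$ vanish. Parseval's identity and $\mu(\mathcal B)=o(1/n)$ therefore give, whenever $\|\Psi_n\|_*$ is bounded,
$$\sqrt n\Big(\int_{\mathcal G}\Psi_n(V)\,d\mu-\gamma(\Psi_n)\Big)=L_n\big(c_{20}(\Psi_n),c_{02}(\Psi_n)\big)+G_n(\Psi_n)+o_{\mathbb P}(1).\tag{5.1}$$
For a polynomial $P$, the contribution of $\mathcal B$ is negligible in $L^2$. So by Proposition 5, $G_n(P)$ is bounded in $L^2$ and $G_n(P)\rightsquigarrow\tau^2(P)$.

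**Proposition 8.** For each $A\ge1$ there are $C,D$, depending only on $A$ and the law of $\xi$, with the following property. Suppose $\Psi_n$ is $A$-tame for large $n$, and $\|\Psi_n\|_*$ is bounded. Then for each fixed integer $R\ge R_0$,
$$\mathbb EG_n(\Psi_n)^2\le\frac{CR}{n}\sum_j\mathbb EY_j(\Psi_n)^2+CR\max_{|\alpha|\le D}c_\alpha(\Psi_n)^2+\frac CR\|\Psi_n\|_*^2+o(1).$$

*Proof.* Take $D$ from Proposition 7 with exponent $2A+2$, and let $\Psi^\circ=\Psi_n-\Pi_D\Psi_n$. The second moments of $G_n(\Pi_D\Psi_n)$ and $Y_j(\Pi_D\Psi_n)$ are at most $C\max_{|\alpha|\le D}c_\alpha(\Psi_n)^2$. It therefore suffices to estimate
$$\mathbb EG_n(\Psi^\circ)^2=\frac1n\sum_{i,j}\mathbb E\,Y_i(\Psi^\circ)Y_j(\Psi^\circ).$$
By Cauchy–Schwarz, the pairs $(i,j)$ at cyclic distance at most $R$ contribute at most $(2R+1)n^{-1}\sum_j\mathbb EY_j(\Psi^\circ)^2$. This is bounded by the first two terms of the claim.

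The other pairs involve only admissible $(\theta,\theta')$ with $\|\theta-\theta'\|\ge R/n$. The function $\Psi^\circ(x)\Psi^\circ(y)$ is $(2A+2)$-tame, and $\|\Psi^\circ\|_*\le C\|\Psi_n\|_*$. Write $\Gamma=\Gamma(\theta-\theta')$ and $z=(x,y)$. Since $\|\Gamma\|\le1/4$, Taylor's formula gives
$$g_\Sigma(x,y)=g(x)g(y)(1+x^{\mathsf T}\Gamma y)+O\big(\|\Gamma\|^2(1+|z|)^4e^{-2|z|^2/5}\big).$$

Insert this into Proposition 7. The main term vanishes, because $\Psi^\circ$ is orthogonal in $L^2(\gamma)$ to all polynomials of degree at most $D$. Hence
$$|\mathbb E\,\Psi^\circ(V(\theta))\Psi^\circ(V(\theta'))|\le C\Delta(\theta-\theta')^2\|\Psi_n\|_*^2+Cn^{-4}.$$
To conclude, use $n\int_{\|\theta\|\ge R/n}\Delta^2d\mu\le C/R$. ∎

**Corollary 9.** Let $2<p<\infty$. If $\Phi_n$ is $A$-tame for a fixed $A$ and $\Phi_n\to\Phi$ in $L^p(\gamma)$, then $G_n(\Phi_n)\rightsquigarrow\tau^2(\Phi)$.

*Proof.* For any polynomial $P$, the function $\Psi_n=\Phi_n-P$ is $(A+1)$-tame for large $n$. Jensen's inequality, Proposition 7 with $d=1$, and Hölder's inequality give
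$$\mathbb EY_j(\Psi_n)^2\le\sup_{\theta\in\mathcal G}\mathbb E\Psi_n(V(\theta))^2\le C\|\Psi_n\|^2_{L^p(\gamma)}+o(1).$$
By Proposition 8,
$$\limsup_n\mathbb E\big(G_n(\Phi_n)-G_n(P)\big)^2\le C\|\Phi-P\|_{L^p(\gamma)}^2,$$
with $C$ independent of $P$. Polynomials are dense in $L^p(\gamma)$ and $\tau^2$ is continuous, so the approximation principle applies. ∎

## 6. Typical sample paths

**Lemma 10.** Fix $u$, and let $\ell=5\sqrt{\log n}$. With probability tending to one, the following hold for both $T=S-u$ and $T=V_1$:

1. $|V_0|,|V_1|\le\ell$ on $\mathbb T$.
2. On every bad arc, $|S|\le\sqrt{\log n}$ and $|T|\ge n^{-1/25}$.
3. $\max(|T|,|T'|)>n^{-10}$ on $\mathbb T$.

*Proof.* (1) Apply (2.2) with $s=4\sqrt{\log n}$ at $n^3$ equally spaced points. Between them use the deterministic bound $|V_\iota'|\le n^2$.

(2) At the center of a bad arc, the Berry–Esseen theorem has error $O(M/\sqrt n)=O(n^{-1/8})$. So $|T|\le2n^{-1/25}$ there with probability $O(n^{-1/25})$. By (2.2), $|S|>\frac12\sqrt{\log n}$ there with probability $O(n^{-1/16})$.

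Since $\mathbb E|T'|\le n$, the oscillation of $T$ on the arc exceeds $n^{-1/25}$ with probability $O(n^{-1/10+1/25})$. Now take a union bound over the $O(n^{1/50})$ bad arcs.

(3) Suppose (1) and (2) hold but (3) fails at some point. Bernstein's inequality gives $|T''|\le n^3$. Hence $|T|\le n^{-8}$ on an arc of radius $n^{-6}$, and by (2) this arc lies in $\mathcal G$. But (4.4) gives $\mathbb E\,\mu\{\theta\in\mathcal G:|T|\le n^{-8}\}\le Cn^{-8}$. By Markov's inequality, the event has probability $O(n^{-2})$. ∎

Let $\Omega_n$ denote the event of Lemma 10.

## 7. Proof of Theorem 1(a), (b)

We may assume $p<\infty$. Fix a smooth even probability density $\rho$ supported in $[-1,1]$, and put $\rho_h=h^{-1}\rho(\cdot/h)$. Define
$$f=\phi1_{[-\ell,\ell]},\qquad\phi_n=f*\rho_h,\qquad h=n^{-B},$$
where $B=B(p)\ge10$ is chosen below. Norms $\|\cdot\|_p$ refer to Lebesgue measure. Since $e^{\ell^2/2}=n^{25/2}$, we have $\|f\|_p\le Cn^7$. Hence $\phi_n$ is $A$-tame for a fixed $A$.

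The maps $\phi\mapsto\phi_n$ are uniformly bounded on $L^p(\gamma)$, because $g(x+t)\le2g(x)$ for $|x|\le\ell$ and $|t|\le h$. They converge to the identity on $C_c(\mathbb R)$. Thus $\phi_n\to\phi$ in $L^p(\gamma)$.

Moreover,
$$c_q(\phi_n)=c_q(\phi)+O(1/n)\qquad(q\le2).\tag{7.1}$$
Indeed, the cutoff costs $O(n^{-6})$ by Cauchy–Schwarz. Moving the convolution onto $H_qg$ shows that smoothing costs $O(h\|f\|_p)$.

*Pathwise smoothing.* Work on $\Omega_n$. The circle splits into at most $2n$ arcs on which $V_1$ is monotone. So Lemma 10(3) gives $\mu\{|V_1|\le\delta\}\le n^{11}\delta$ for $\delta\le n^{-10}$. The same bound is trivial for larger $\delta$. A dyadic decomposition then gives, with $s=1/(p-1)<1$,
$$\int_{|V_1|\le\delta}|V_1|^{-s}d\mu\le Cn^{11}\delta^{1-s}.$$

The polynomial $S$ takes each value at most $2n$ times. By change of variables, $\int|\psi(S)|^p|V_1|\,d\mu\le\|\psi\|_p^p$ for every Borel $\psi$. Hölder's inequality now yields
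$$\int_{|V_1|\le\delta}|\psi(S)|\,d\mu\le Cn^{11}\delta^{1-2/p}\|\psi\|_p.\tag{7.2}$$
Taking $\psi=f$ and $\delta=\ell$ shows that $\phi(S)=f(S)$ is integrable.

Now let $\psi=f-\phi_n$. If $f_1$ is a primitive of $f$, then $\psi_1=f_1-f_1*\rho_h$ is a primitive of $\psi$. By Hölder's inequality, $\|\psi_1\|_\infty\le h^{1/2}\|f\|_p$.

Choose a smooth $\chi:\mathbb R\to[0,1]$ that is $0$ on $[-\frac12,\frac12]$ and $1$ outside $(-1,1)$. On the support of $\chi(V_1/\delta)$, the map $S$ is a local diffeomorphism. We may therefore integrate by parts:
$$\int\psi(S)\chi(V_1/\delta)\,d\mu=-\int\psi_1(S)\Big(\frac{\chi(V_1/\delta)}{\lambda V_1}\Big)'d\mu .$$
Bernstein's inequality gives $|V_1'|\le n\ell$. Combining this with (7.2),
$$\Big|\int(\phi-\phi_n)(S)\,d\mu\Big|\le Cn^7\big(n^{11}\delta^{1-2/p}+\ell\delta^{-2}h^{1/2}\big).$$
Take $\delta=n^{-19p/(p-2)}$ and then $B$ large. The right side is then $O(1/n)$.

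*Bad arcs.* On each bad arc, $S$ is monotone, with $|S'|\ge\lambda n^{-1/25}$ and $|S|\le\sqrt{\log n}$. Since $\phi_n$ is bounded in $L^2(\gamma)$, Cauchy–Schwarz gives $\int_{|x|\le\sqrt{\log n}}|\phi_n|\,dx\le Cn^{1/4}\log n$. Therefore
$$\sqrt n\int_{\mathcal B}|\phi_n(S)|\,d\mu\le Cn^{\frac12+\frac1{50}+\frac1{25}-1+\frac14}\log n\to0 .$$

Together with (5.1) and (7.1), these estimates give
$$F_n(\phi)=L_n(c_2(\phi),0)+G_n(\phi_n)+o_{\mathbb P}(1).$$
By Corollary 9, $G_n(\phi_n)\rightsquigarrow\tau^2(\phi)$. This proves (a) and (b). ∎

## 8. Proof of Theorem 2(a), (b)

For $0<\varepsilon<1$, let $K_\varepsilon(x,y)=\rho_\varepsilon(x-u)|y|$. Then $\|K_\varepsilon\|_*\le C$ and $c_\alpha(K_\varepsilon)=c_\alpha^*+O_\alpha(\varepsilon)$ for certain constants $c^*_\alpha$. Direct computation gives
$$c^*_{00}=\frac{e^{-u^2/2}}{\pi},\qquad c_{20}^*=\frac{(u^2-1)e^{-u^2/2}}{2\pi},\qquad c_{02}^*=\frac{e^{-u^2/2}}{2\pi}.$$

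Let $h=n^{-10}$. On $\Omega_n$, the polynomial $S$ has no critical value in $[u-h,u+h]$, so $N_n$ is constant on that interval. Also $K_h(V)$ vanishes on $\mathcal B$. Changing variables gives Kac's formula in the exact form
$$N_n(u)=2\pi\lambda\int_{\mathcal G}K_h(V)\,d\mu .$$
By (5.1),
$$Z_n(u)=\frac{2\pi\lambda}{n}\big(L_n(c_{20}^*,c_{02}^*)+G_n(K_h)\big)+o_{\mathbb P}(1).\tag{8.1}$$

We now compare $K_h$ with $K_\varepsilon$ for fixed $\varepsilon$. The constants below do not depend on $\varepsilon$. Let $\mathsf n_j(x)\le2n$ be the number of $\theta\in I_j\cap\mathcal G$ with $S(\theta)=x$ and $S'(\theta)\ne0$. Then
$$Y_j(K_h-K_\varepsilon)=\frac n{2\pi\lambda}\iint\rho_h(x-u)\rho_\varepsilon(x'-u)\big(\mathsf n_j(x)-\mathsf n_j(x')\big)dx\,dx'.\tag{8.2}$$

*Moments of the local counts.* Parametrize $I_j$ as $\theta_j+t/n$, $t\in[0,2\pi]$. Put $\sigma(t)=S(\theta_j+t/n)$ and $\mathsf M_r=\sup_{[0,2\pi]}|\sigma^{(r)}|$. Since $\mathbb E\sigma^{(r)}(t)^2\le1$ for all $r$, we have $\mathbb E\mathsf M_r\le1+2\pi$.

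If $\mathsf n_j(x)\ge r$, the interpolation remainder formula gives $|\sigma-x|\le\mathsf M_r(2\pi)^r/r!$ on $[0,2\pi]$. So either $\mathsf M_r\ge r!/(4\pi)^r$, or $|S-x|\le2^{-r}$ at a fixed point of $I_j\cap\mathcal G$. By (4.4),
$$\mathbb P(\mathsf n_j(x)\ge r)\le C\Big(\frac{(4\pi)^r}{r!}+2^{-r}+n^{-10}\Big).$$
Multiplying by $4r^3$ and summing over $r\le2n$ gives
$$\sup_{j,x}\mathbb E\,\mathsf n_j(x)^4\le C.\tag{8.3}$$

*Stability in the level.* All but $O(n^{1/50})$ of the arcs $I_j$ lie in $\mathcal G$. For such an arc, $\mathsf n_j$ is constant on $[u-\varepsilon,u+\varepsilon]$ unless $\sigma$ has an endpoint value or a critical value in that interval. By (4.4), the first alternative has probability $O(\varepsilon)$.

In the second alternative, either $\mathsf M_2>\varepsilon^{-1/2}$, or $|\sigma-u|\le2\varepsilon$ on a subinterval of length $\varepsilon^{3/4}$. By (4.4), the set $\{|\sigma-u|\le2\varepsilon\}$ has expected length $O(\varepsilon)$. By Markov's inequality, the total probability is $O(\varepsilon^{1/4})$.

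For these arcs, (8.2), (8.3) and Cauchy–Schwarz give $\mathbb EY_j(K_h-K_\varepsilon)^2\le C\varepsilon^{1/8}$. For the remaining arcs, (8.3) gives the bound $C$. Hence
$$\frac1n\sum_j\mathbb EY_j(K_h-K_\varepsilon)^2\le C\varepsilon^{1/8}+o(1).$$

*Conclusion.* The function $K_h-K_\varepsilon$ is $21$-tame. Proposition 8 gives
$$\limsup_n\mathbb E\big(G_n(K_h)-G_n(K_\varepsilon)\big)^2\le C(R\varepsilon^{1/8}+R^{-1}).$$
With $R=\lceil\varepsilon^{-1/16}\rceil$, the right side tends to zero as $\varepsilon\to0$.

By Corollary 9, $G_n(K_\varepsilon)\rightsquigarrow\tau^2(K_\varepsilon)$. The approximation principle shows that
$$v(u):=\frac{4\pi^2}{3}\lim_{\varepsilon\to0}\tau^2(K_\varepsilon)$$
exists and that $G_n(K_h)\rightsquigarrow3v(u)/(4\pi^2)$. The definition of $v(u)$ does not involve $\xi$.

Parts (a) and (b) now follow from (8.1), from $\lambda/n=1/\sqrt3+O(1/n)$, and from
$$\int_0^1(u^2-1+3t^2)^2dt=u^4+\tfrac45 .$$
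For $u=0$, take $\xi$ Gaussian and compare with the theorem of Granville and Wigman. This identifies $v(0)+4/15=c_G$. ∎

## 9. Sharpness

In this section we use the original, untruncated coefficients.

**Proof of Theorems 1(c) and 2(c).** By the parts (a), it suffices to show that $L=n^{-1/2}\sum_k\beta(k/n)\eta_k$ is not tight when $\beta$ is a nonzero polynomial and $m_4=\infty$.

Let $\chi$ be the characteristic function of $\eta_1$. Tightness would give $t>0$ with $|\mathbb Ee^{itL}|^2\ge1/2$ for all $n$. Then
$$\sum_{k\le n}\Big(1-\big|\chi\big(t\beta(k/n)/\sqrt n\big)\big|^2\Big)\le\log2 .$$
Since $\mathbb E\eta_1^2=\infty$, Fatou's lemma gives $(1-|\chi(s)|^2)/s^2\to\infty$ as $s\to0$. Also $\frac1n\sum_k\beta(k/n)^2\to\int_0^1\beta^2>0$. So the left side tends to infinity, a contradiction. ∎

**Proof of Proposition 3(a).** Choose $\max(r,2)<s<8/3$. Let $\xi$ be symmetric with variance one and with density $c|t|^{-1-s}$ for large $|t|$. With probability bounded below, some $a_k$ with $k\le n$ lies in $[n^{1/s},2n^{1/s}]$.

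Condition on the first such index $k$ and on all the other coefficients. Then $y=a_kn^{-1/s}$ has a bounded density on $[1,2]$. The variable $F_n(H_4)$ is a quartic polynomial in $y$, with leading coefficient $d_n=\frac38n^{4/s-3/2}\to\infty$.

For fixed $K$, the inequality $|F_n(H_4)|\le K$ forces $y$ to lie within $(K/d_n)^{1/4}$ of one of the four complex roots. Its conditional probability therefore tends to zero, uniformly in the conditioning. So $F_n(H_4)$ is not tight. ∎

**Proof of Proposition 3(b).** Theorem 1, applied to indicators of half-lines, shows that $\max S_n\to\infty$ in probability. Choose $x_n\to\infty$ with $\mathbb P(\max S_n\ge x_n)\to1$.

Let $f_0(y)=y^{-1/2}/\log(1/y)$ on $(0,e^{-2})$, and $f_0=0$ elsewhere. This function is square integrable, and it is decreasing on $(0,e^{-2})$. Suppose a nonconstant trigonometric polynomial $S$ attains its maximum $x$ at $\theta_0$. Then $0<x-S(\theta)\le C|\theta-\theta_0|^2$ for $\theta\ne\theta_0$ near $\theta_0$. Hence $\int f_0(x-S)\,d\mu=\infty$.

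For each $n$ there are only finitely many choices of signs. By monotone approximation, there is a smooth $f_n\ge0$, compactly supported in $(x_n-1,\infty)$, such that
$$\|f_n\|_{L^2(dx)}\le2^{-n},\qquad \int f_n(S_n)\,d\mu\ge n\quad\text{whenever }\max S_n\ge x_n .$$
The sum $\phi=\sum_nf_n$ is locally finite, hence smooth. It lies in $L^2(\gamma)$, and $F_n(\phi)\to\infty$ in probability. ∎
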